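\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage{times}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\haus}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\eps}{\epsilon}

\title[A random walk proof of quantitative Reifenberg]{A random walk proof of the quantitative Reifenberg theorem for measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the quantitative Reifenberg theorem of Edelen, Naber and Valtorta, for arbitrary Borel-regular measures and arbitrary stopping radii. We run a random walk whose steps are taken inside best approximating planes. By the Pythagorean theorem, the law of its endpoint has a $k$-dimensional lower bound at all relevant scales, outside a set whose mass is controlled by Jones' square function. The packing, measure and noncollapsing estimates follow from this by a covering argument, and rectifiability follows by applying them to a stretched copy of the set. No approximating manifolds, tilting estimates or corona decompositions are used.
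\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Reifenberg's theorem \cite{Re} says that a closed subset of $\R^n$ which stays close to a $k$-plane at each of its points and at each scale is locally a bi-H\"older disk. Snowflake curves show that such a set can have infinite $k$-dimensional measure. To bound the measure one asks that the errors be square summable over scales, as in the work of Jones \cite{Jo} on curves, David--Semmes \cite{DS} on uniformly rectifiable sets, and Toro \cite{Tor} and David--Toro \cite{DT} on bi-Lipschitz parametrizations. For a measure $\mu$, the error in the ball $B_r(x)$ is
\begin{equation}\label{eq:beta}
\beta_\mu(x,r)^2=\inf_V\, r^{-k-2}\int_{B_r(x)}d(y,V)^2\,d\mu(y),
\end{equation}
where $V$ ranges over affine $k$-planes.

Azzam--Tolsa \cite{AT} proved that a Radon measure with positive and finite upper density is rectifiable if $\int_0^1\beta_\mu(x,r)^2\,dr/r$ is finite almost everywhere. Naber--Valtorta \cite{NV} obtained mass bounds from integral conditions on $\beta_\mu$, and applied them to singular sets of harmonic maps. Edelen--Naber--Valtorta \cite{ENV} then found a statement which requires nothing of the density of $\mu$. Its simplest case is the following.

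\begin{theorem}[\cite{ENV}]\label{thm:intro}
Let $\mu$ be a Borel-regular measure supported in $B_1$, and suppose that $\int_0^2\beta_\mu(z,r)^2\,dr/r\le M$ for all $z$ outside a set of measure at most $\Gamma$. Then some closed $k$-rectifiable set $K$ satisfies
\[
\mu(B_1\setminus K)\le c(n)M+\Gamma,\qquad |B_r(K)|\le c(n)r^{n-k}\quad(0<r\le1).
\]
\end{theorem}

The purpose of this paper is to give a simpler proof of the full theorem of \cite{ENV}, which is stated below as Theorem \ref{thm:main}.

Let us recall how the existing proofs go. In \cite{ENV} a ball is good or bad according to whether the mass in it spans $k$ directions. On good balls the best planes at consecutive scales are close, and they are glued into bi-Lipschitz manifolds. On bad balls there is a $(k-1)$-dimensional packing estimate. The two constructions are then alternated indefinitely. Naber's lecture notes \cite{Na} give a different proof, through a neck decomposition and a Reifenberg construction on each neck. Reifenberg's construction also underlies Mi\'skiewicz's discrete theorem \cite{Mi}, the Hilbert and Banach space versions in \cite{ENV19}, and the parabolic version recently announced by Koirala \cite{Ko}. Tolsa \cite{Tol} reproved the rectifiability criterion of \cite{ENV} by adapting the corona decomposition of \cite{AT}.

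In the Reifenberg arguments, the packing bound comes from the area of a surface which passes through the balls being counted. We observe that any probability measure which gives these balls enough mass serves equally well, and that such a measure is much easier to build than a surface. Pieces of a surface must fit together, so neighboring planes have to be compared. Measures can simply be added. Our measure is the law of the endpoint of a random walk, and the planes used by the walk may be entirely unrelated to one another. Apart from textbook measure theory, the only result we quote is the classical upper density theorem for Hausdorff measure, stated in \eqref{eq:density}.

Several ingredients have earlier sources. Projecting to approximating planes at successive scales is Reifenberg's idea. The quadratic gain from the Pythagorean theorem is common to the Euclidean results above, and is discussed in detail in \cite{ENV19}. Our kernel is a radial form of the infinite convolutions of Jessen--Wintner \cite{JW} and Fabius \cite{Fa}. The way we use it is analogous to Huisken's monotonicity formula \cite{Hu}, and diffusions along $k$-planes appear in Soner--Touzi's representation of mean curvature flow \cite{ST}. Building a measure by redistributing mass from each scale to the next is familiar from Vol'berg--Konyagin \cite{VK}. The passage from $\mu$ to Hausdorff measure in Section \ref{ss:structure} follows \cite[Section 8.2]{ENV}. To our knowledge, the construction of Section \ref{sec:construction} and the stretching argument of Section \ref{sec:rect} are new in this context.

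\section{Main Theorems}\label{sec:main}

Fix integers $0\le k\le n$. A \emph{measure} is a nonnegative Borel-regular outer measure on $\R^n$; it may be infinite on bounded sets. Balls are open, and their radii are always positive. The next two definitions are those of \cite{ENV}.

\begin{definition}
For $\bar\eps\ge0$, the \emph{truncated $\beta$-number} $\beta_{\mu,\bar\eps}(x,r)$ equals $\beta_\mu(x,r)$ if $\mu(B_r(x))>\bar\eps r^k$, and equals $0$ otherwise.
\end{definition}

\begin{definition}
A \emph{covering pair} $(\cC,r_x)$ for $\mu$ consists of a closed set $\cC\supset\spt\mu$ and an arbitrary function $x\mapsto r_x\in[0,1]$ on $\cC$. For $\cC'\subset\cC$ we put
\[
\cC'_0=\{x\in\cC':r_x=0\},\qquad \cC'_+=\cC'\setminus\cC'_0,\qquad
B_{r_x}(\cC')=\cC'_0\cup\bigcup_{x\in\cC'_+}B_{r_x}(x).
\]
\end{definition}

\subsection{Main theorems}

\begin{theorem}[Main Theorem]\label{thm:main}
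Let $\mu$ be a measure with a covering pair $(\cC,r_x)$. Let $M,\Gamma,\eps,\bar\eps\ge0$, put $\Lambda=\max\{M,\eps,\bar\eps\}$, and assume
\begin{equation}\label{eq:hyp}
\mu\Big\{z\in B_1\cap\cC:\int_{r_z}^1\beta_{\mu,\bar\eps}(z,r)^2\,\frac{dr}{r}>M\Big\}\le\Gamma .
\end{equation}
Then there is a closed set $\cC'\subset\cC$ such that:
\begin{enumerate}
\item[A)] $\haus^k(\cC'_0)+\sum_{x\in\cC'_+}r_x^k\le c(n)$, and $|B_r(\cC')|\le c(n)r^{n-k}$ for $0<r\le1$;
\item[B)] $\mu\big(B_1\setminus B_{r_x}(\cC')\big)\le c(n)\Lambda+\Gamma$;
\item[C)] $\mu(B_r(x))\ge\Lambda r^k$ for all $x\in\cC'$ and $r_x\le r\le1$;
\item[D)] $\cC'_0$ is closed and $k$-rectifiable, and $\haus^k(\cC'_0\cap B_r(x))\le c(n)r^k$ for all $x\in\R^n$ and $0<r\le1$.
\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.6]{ENV}. There it is assumed in addition that $\mu$ is supported in $B_1$, that \eqref{eq:hyp} holds with upper limit $2$, and that $\bar\eps\le c(k)\max\{M,\eps\}$. The last condition turns the bound in B) into $c(n)(\eps+M)+\Gamma$. Theorem \ref{thm:intro} is the case $r_x\equiv0$, $\eps=\bar\eps=0$.
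\end{remark}

All four conclusions will be deduced from the next result, which is proved in Section \ref{sec:construction}.

\begin{theorem}\label{thm:walk}
There is a constant $c_1=c_1(n)$ with the following property. Let $\mu$ be a measure, $F\subset B_1$ any set, and $\rho:F\to[0,1]$ any function, such that
\[
\int_{\rho(y)}^1\beta_\mu(y,r)^2\,\frac{dr}{r}\le M\qquad\text{for all }y\in F .
\]
Then there are a Borel probability measure $\nu$ on $\R^n$ and a Borel set $N$ with $\mu(N)\le c_1M$ such that
\begin{equation}\label{eq:lower}
\nu(B_{r/3}(y))\ge r^k/c_1\qquad\text{for all }y\in F\setminus N\text{ and }\rho(y)\le r\le1 .
\end{equation}
\end{theorem}

As an illustration, Theorem \ref{thm:walk} gives at once the discrete Reifenberg theorem \cite{NV,Mi}, in the single-scale form of \cite{ENV}.

\begin{corollary}
Let $B_{r_i}(x_i)$ be disjoint balls with $x_i\in B_1$ and $r_i\le1$, and let $\mu=\sum_ir_i^k\delta_{x_i}$. If $\mu\{x_i:\int_{r_i}^1\beta_\mu(x_i,r)^2\,dr/r>M\}\le\Gamma$, then $\sum_ir_i^k\le c_1(1+M)+\Gamma$.
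\end{corollary}

\begin{proof}
Let $F$ be the set of centers at which the integral is at most $M$, and put $\rho(x_i)=r_i$. The centers outside $F$ contribute at most $\Gamma$ to the sum, and those in $N$ at most $c_1M$. The others satisfy $r_i^k\le c_1\nu(B_{r_i}(x_i))$, so they contribute at most $c_1$.
\end{proof}

\subsection{Outline of proof}

We use a radial bump function $\varphi_s$, of width $s$ and height comparable to $s^{-k}$. It is chosen so that, on a $k$-plane, $\varphi_s$ is exactly an average of translates of $\varphi_{s/2}$ along that plane.

At time $j$ the walk is at a point $X_j$ and has a scale $s_j\approx2^{-j}$. It moves to the nearest point of a best plane $V$ for that location and scale, and then takes a random step of size $s_j$ inside $V$. We follow the functions
\[
u_j(y)=\Ex\,\varphi_{s_j}(y-X_j).
\]
For $y\in V$ the step cannot decrease the expected value of the bump at $y$. For other $y$, the Pythagorean theorem shows that the loss is at most a constant times $s_j^{-k-2}d(y,V)^2$. The $\mu$-integral of this loss over the relevant ball is a squared $\beta$-number. Hence the $\mu$-integral of the total loss is bounded by the expected sum of the $\beta^2$ along a trajectory, which is at most $c(n)M$. By Chebyshev's inequality, $u_j(y)$ stays bounded below outside a set of measure $c(n)M$. This is Theorem \ref{thm:walk}.

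In Section \ref{sec:finishing}, one covering lemma converts this into everything except rectifiability. For rectifiability, in Section \ref{sec:rect}, we pass to a ball where the square function is tiny, and stretch space by a large factor in the directions normal to the best plane $W$. Conclusion C) applies to the stretched measure, with a constant that does not depend on the factor. So around many points, and at every scale, a definite amount of mass lies in a thin slab parallel to $W$. Such points form a Lipschitz graph over $W$.

\section{Preliminaries}

\subsection{Definitions and notation}

The letter $c$ denotes a positive constant which depends only on $n$ and may change from line to line. Numbered constants are fixed, and also depend only on $n$. We write $B_r=B_r(0)$, $B_r(S)$ for the open $r$-neighborhood of $S$, and $|S|$ for Lebesgue measure. A \emph{plane} is an affine $k$-plane, and $\pi_V$ is the nearest point projection to the plane $V$. A set is \emph{$k$-rectifiable} if countably many Lipschitz images of $\R^k$ cover $\haus^k$-almost all of it.

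We use the following classical fact \cite[Theorem 6.2]{Ma}: if $S$ is Borel and $\haus^k(S)<\infty$, then
\begin{equation}\label{eq:density}
\limsup_{r\to0}r^{-k}\haus^k(S\cap B_r(x))\ge1/c\qquad\text{for $\haus^k$-a.e. }x\in S.
\end{equation}

\subsection{Basic lemmas}

It is clear from \eqref{eq:beta} that $\beta_\mu$ increases with $\mu$, and that the rescaled measure $\mu_{x,r}(S)=r^{-k}\mu(x+rS)$ satisfies $\beta_{\mu_{x,r}}(y,s)=\beta_\mu(x+ry,rs)$. Moreover, if $B_r(x)\subset B_R(y)$ then
\begin{equation}\label{eq:mono}
\beta_\mu(x,r)^2\le\Big(\frac Rr\Big)^{k+2}\beta_\mu(y,R)^2\le c\Big(\frac Rr\Big)^{k+2}\int_R^{2R}\beta_\mu(y,t)^2\,\frac{dt}{t}.
\end{equation}
Since $r^{k+2}\beta_\mu(x,r)^2$ and $\mu(B_r(x))$ are monotone in $r$, all our integrands are Borel in $r$. If $\mu$ is finite, then $\beta_\mu$ is Borel in $(x,r)$, because the infimum can be taken over a countable dense family of planes.

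The infimum in \eqref{eq:beta} is attained by a plane which meets $\overline{B_r(x)}$. Indeed, a plane which misses this ball can be translated normally towards $x$ until it touches, and this brings it closer to every point of the ball. The planes meeting $\overline{B_r(x)}$ form a compact family, on which the integral is lower semicontinuous by Fatou's lemma. We call a minimizer in this family a \emph{best plane} for $B_r(x)$.

Our covering lemma is the usual greedy selection from the proof of Besicovitch's covering theorem.

\begin{lemma}\label{lem:cover}
Let $S\subset\R^n$ be bounded and let $t:S\to[0,1]$ be any function. There is a finite or infinite sequence of points $x_i\in S$, with $t_i=t(x_i)>0$, such that
\begin{enumerate}
\item[(a)] $x_j\notin B_{t_i}(x_i)$ for $j>i$;
\item[(b)] the balls $B_{t_i/3}(x_i)$ are disjoint, and $t_i\to0$ if the sequence is infinite;
\item[(c)] the balls $B_{t_i}(x_i)$ cover $\{x\in S:t(x)>0\}$.
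\end{enumerate}
\end{lemma}

\begin{proof}
Among the points with $t>0$ not covered by the earlier balls, choose $x_i$ so that $t(x_i)$ is at least half the supremum of $t$. Stop if there are no such points. Then (a) holds. For $i<j$ we have $t_j\le2t_i$, so $|x_i-x_j|\ge t_i\ge(t_i+t_j)/3$. Since $S$ is bounded, (b) follows. If a point $x$ with $t(x)>0$ were never covered, the sequence would be infinite with $t_i\ge t(x)/2$, contrary to (b).
\end{proof}

\begin{lemma}\label{lem:haus}
Let $\omega$ be a measure, $S$ a bounded set, and $a>0$. If $\omega(B_{r/3}(x))\ge ar^k$ for all $x\in S$ and $0<r\le1$, then $\haus^k(S\cap O)\le c\,\omega(O)/a$ for every open set $O$.
\end{lemma}

\begin{proof}
For $0<\delta\le1$, apply Lemma \ref{lem:cover} to $S\cap O$ with $t(x)=\min\{\delta,d(x,\R^n\setminus O)\}$. The resulting cover has radii at most $\delta$, and $a\sum_it_i^k\le\sum_i\omega(B_{t_i/3}(x_i))\le\omega(O)$. Let $\delta\to0$.
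\end{proof}

\section{Main construction}\label{sec:construction}

\subsection{The kernel}

\begin{lemma}\label{lem:kernel}
There are a random vector $\xi\in\R^k$ with $|\xi|\le1/2$, and a nonincreasing Lipschitz function $g:[0,\infty)\to[0,\infty)$ with $g(0)>0$ and $g=0$ on $[1,\infty)$, such that the functions
\begin{equation}\label{eq:phi}
\varphi_s(w)=s^{-k}g(|w|^2/s^2)
\end{equation}
satisfy
\begin{equation}\label{eq:refine}
\varphi_s(w)=\Ex\,\varphi_{s/2}(w-s\xi)\qquad\text{for all }w\in\R^k,\ s>0 .
\end{equation}
\end{lemma}

\begin{proof}
If $k=0$, take $g(t)=\max\{1-t,0\}$. Otherwise let $\psi$ be a smooth, radial, radially nonincreasing probability density on $\R^k$ supported in $\overline{B_{1/2}}$. Let $\xi,\xi_0,\xi_1,\dots$ be independent with density $\psi$. The sum $Y=\sum_{j\ge0}2^{-j}\xi_j$ has the smooth density
\[
\phi(w)=\Ex\,\psi\Big(w-\sum_{j\ge1}2^{-j}\xi_j\Big),
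\]
which is radial and vanishes for $|w|\ge1$.

Convolution preserves the class of radial, radially nonincreasing densities. Indeed, by the layer cake formula it is enough to know that $|B_a\cap B_b(w)|$ is nonincreasing in $|w|$, and this is seen on each line parallel to $w$. The densities of the partial sums of $Y$ converge pointwise to $\phi$, so $\phi$ is radially nonincreasing too.

Write $\phi(w)=f(|w|)$ with $f$ smooth and even, and set $g(t)=f(\sqrt t)$. Since $f'(0)=0$, we have $|g'|\le\frac12\sup|f''|$. Finally, $Y$ has the same law as $\xi+Y/2$. In terms of densities this is \eqref{eq:refine} for $s=1$, and the general case follows by scaling.
\end{proof}

From now on \eqref{eq:phi} defines $\varphi_s$ on all of $\R^n$. For each plane $V$, fix a linear isometry $I_V$ from $\R^k$ onto the linear subspace parallel to $V$. The next lemma contains all the geometry needed for Theorem \ref{thm:walk}.

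\begin{lemma}\label{lem:step}
Let $V$ be any plane, $x\in\R^n$, $s>0$, and $x'=\pi_Vx+sI_V\xi$. Then for every $y\in\R^n$,
\[
\varphi_s(y-x)\le\Ex\,\varphi_{s/2}(y-x')+c_2\,s^{-k-2}d(y,V)^2\,\mathbf 1_{B_s(x)}(y).
\]
\end{lemma}

\begin{proof}
The left side vanishes unless $y\in B_s(x)$, so assume $y\in B_s(x)$. Since $|\pi_Vy-\pi_Vx|\le|y-x|$ and $g$ is nonincreasing, \eqref{eq:refine} gives
\[
\varphi_s(y-x)\le\varphi_s(\pi_Vy-\pi_Vx)=\Ex\,\varphi_{s/2}(\pi_Vy-x').
\]
As $x'\in V$, we have $|y-x'|^2=|\pi_Vy-x'|^2+d(y,V)^2$. Therefore
\[
\varphi_{s/2}(\pi_Vy-x')\le\varphi_{s/2}(y-x')+\operatorname{Lip}(g)\,(s/2)^{-k-2}d(y,V)^2. \qedhere
\]
\end{proof}

\subsection{The walk}

Let $\mu$, $F$, $\rho$, $M$ be as in Theorem \ref{thm:walk}. For $j\ge0$ put $s_j=2^{-j}/100$, and let $\cQ_j$ be a partition of $\R^n$ into half-open cubes of diameter $s_j$. For a cube $Q\in\cQ_j$ with center $x_Q$, set
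\[
B_Q=B_{2s_j}(x_Q),\qquad\beta_Q=\beta_\mu(x_Q,2s_j),
\]
and fix a best plane $V_Q$ for $B_Q$. The cubes are there only to make the choice of planes measurable.

Let $X_0$ be uniformly distributed in $B_2\subset\R^n$, and let $\xi_0,\xi_1,\dots$ be copies of $\xi$, independent of each other and of $X_0$. Given $X_j$, let $Q_j$ be the cube of $\cQ_j$ which contains it, let $V_j=V_{Q_j}$, and define
\[
X_{j+1}=\pi_{V_j}X_j+s_jI_{V_j}\xi_j .
\]
Since $V_j$ meets $\overline{B_{Q_j}}$, we have $d(X_j,V_j)\le5s_j/2$, and so $|X_{j+1}-X_j|\le3s_j$. Hence the closed balls $D_j=\overline{B_{6s_j}(X_j)}$ satisfy
\begin{equation}\label{eq:nested}
D_{j+1}\subset D_j,\qquad B_{s_j}(X_j)\subset B_{Q_j}\subset D_j,\qquad\operatorname{diam}D_j<2^{-j}/6 .
\end{equation}
Their common point is $X_\infty=\lim_jX_j$. We define $\nu$ to be the law of $X_\infty$.

\begin{proof}[Proof of Theorem \ref{thm:walk}]
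Call a cube $Q\in\cQ_j$ \emph{active} if $B_Q$ contains a point $y\in F$ with $\rho(y)\le2^{-j-1}$.

\emph{Step 1: the sum along a trajectory.} Suppose that $Q_m$ is active, and let $y\in B_{Q_m}$ be as in the definition. For $j\le m$, \eqref{eq:nested} gives $y\in D_j$, and hence $B_{Q_j}\subset B_{2^{-j-1}}(y)$. By \eqref{eq:mono},
\[
\sum_{j=0}^m\beta_{Q_j}^2\le c\sum_{j=0}^m\int_{2^{-j-1}}^{2^{-j}}\beta_\mu(y,r)^2\,\frac{dr}{r}\le cM .
\]
This holds for each $m$ for which $Q_m$ is active. So on every trajectory,
\begin{equation}\label{eq:path}
\sum_{j:\ Q_j\text{ active}}\beta_{Q_j}^2\le cM .
\end{equation}

\emph{Step 2: the total loss.} Define the Borel functions
\[
h_j(y)=s_j^{-k-2}\sum_{Q\in\cQ_j\text{ active}}\Prob(X_j\in Q)\,d(y,V_Q)^2\,\mathbf 1_{B_Q}(y),\qquad h=\sum_{j\ge0}h_j .
\]
By monotone convergence, the choice of $V_Q$, and \eqref{eq:path},
\begin{equation}\label{eq:loss}
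\int h\,d\mu=2^{k+2}\,\Ex\sum_{j:\ Q_j\text{ active}}\beta_{Q_j}^2\le cM .
\end{equation}
Put $u_j(y)=\Ex\,\varphi_{s_j}(y-X_j)$. On $B_1$, the function $u_0$ equals the constant $|B_2|^{-1}\int_{\R^n}\varphi_{s_0}$. This constant is positive and depends only on $n$ and $k$; call it $2\kappa$. Let $N=\{y:c_2h(y)>\kappa\}$. Then $\mu(N)\le cM$ by \eqref{eq:loss}.

\emph{Step 3: the lower bound.} Let $y\in F\setminus N$ and $\rho(y)\le r\le1$, and choose $m\ge0$ with $2^{-m-1}<r\le2^{-m}$. For $j<m$ we have $\rho(y)\le2^{-j-1}$, so $Q_j$ is active whenever $y\in B_{s_j}(X_j)$. Applying Lemma \ref{lem:step} conditionally on $X_j$ and taking expectations, we get
\[
u_j(y)\le u_{j+1}(y)+c_2h_j(y)\qquad(j<m).
\]
Thus $u_m(y)\ge2\kappa-c_2h(y)\ge\kappa$. If $\varphi_{s_m}(y-X_m)>0$, then $y$ and $X_\infty$ both lie in $D_m$, so $|y-X_\infty|<2^{-m}/6<r/3$. Consequently
\[
\kappa\le u_m(y)\le g(0)\,s_m^{-k}\,\nu(B_{r/3}(y)).
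\]
Since $s_m\ge r/100$, this is \eqref{eq:lower}.
\end{proof}

\section{Finishing the proof}\label{sec:finishing}

In this section we prove Theorem \ref{thm:main}. Rectifiability is reduced to Proposition \ref{prop:rect}.

\subsection{Measure and packing decomposition}\label{ss:decomp}

Let
\[
F=\Big\{y\in B_1\cap\spt\mu:\int_{r_y}^1\beta_{\mu,\bar\eps}(y,r)^2\,\frac{dr}{r}\le M\Big\},
\]
so that $\mu(B_1\setminus F)\le\Gamma$. For $y\in F$, let $\ell(y)$ be the largest $r\in(0,1]$ with $\mu(B_r(y))\le\Lambda r^k$, and let $\ell(y)=0$ if there is no such $r$. A largest one exists because $\mu(B_r(y))$ is left continuous in $r$. Put $\rho(y)=\max\{r_y,\ell(y)\}$.

For $\rho(y)<r\le1$ we have $\mu(B_r(y))>\bar\eps r^k$, and therefore $\beta_{\mu,\bar\eps}(y,r)=\beta_\mu(y,r)$. So Theorem \ref{thm:walk} applies, and provides $\nu$ and $N$.

We first discard the points at which C) could fail. Let
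\[
L=\{y\in F\setminus N:\ell(y)>0\text{ and }\ell(y)\ge r_y\}.
\]
On $L$ we have $\rho=\ell$. Cover $L$ by balls $B_{\ell_i}(y_i)$, using Lemma \ref{lem:cover} with $t=\ell$. By \eqref{eq:lower},
\[
\mu(L)\le\sum_i\mu(B_{\ell_i}(y_i))\le\Lambda\sum_i\ell_i^k\le c_1\Lambda\sum_i\nu(B_{\ell_i/3}(y_i))\le c_1\Lambda .
\]

For $t\in[0,1]$, say that a point $x$ is \emph{$t$-regular} if
\begin{gather}
\nu(B_{r/3}(x))\ge r^k/c_1\quad\text{and}\quad\mu(B_r(x))\ge\Lambda r^k\qquad\text{for }t\le r\le1,\label{eq:reg1}\\
\int_t^1\beta_\mu(x,r)^2\,\frac{dr}{r}\le M .\label{eq:reg2}
\end{gather}
Let $E$ be the set of $x\in\overline{B_1}\cap\spt\mu$ which are $r_x$-regular. A point $y\in F\setminus(N\cup L)$ has $\ell(y)=0$ or $\ell(y)<r_y$, and so belongs to $E$. Hence
\begin{equation}\label{eq:E}
\mu(B_1\setminus E)\le\Gamma+c_1M+c_1\Lambda .
\end{equation}

Apply Lemma \ref{lem:cover} to $E$ with $t(x)=r_x$, obtaining points $x_i$. Define
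\[
K=E\setminus\bigcup_iB_{r_{x_i}}(x_i),\qquad\cC'=K\cup\{x_i\}_i .
\]
By part (c) of that lemma, $r_x=0$ on $K$. Thus $\cC'_0=K$ and $\cC'_+=\{x_i\}_i$.

\begin{lemma}
Every accumulation point of $\cC'$ lies in $K$. In particular, $\cC'$ and $\cC'_0$ are closed.
\end{lemma}

\begin{proof}
Let $z_m\to x$, where the $z_m\in\cC'$ are distinct. Then $r_{z_m}\to0$ by Lemma \ref{lem:cover}(b). Fix $\tau>1$ and $0<s<1/\tau$. For large $m$ we have $r_{z_m}\le s/\tau$, and
\[
B_{r/\tau}(z_m)\subset B_r(x)\subset B_{\tau r}(z_m)\qquad\text{for all }r\ge s/3 .
\]
By the first inclusion, $x$ satisfies the inequalities in \eqref{eq:reg1} for $s\le r\le1$, up to a factor $\tau^{-k}$. By the second inclusion and \eqref{eq:mono}, $\int_s^{1/\tau}\beta_\mu(x,r)^2\,dr/r\le\tau^{k+2}M$. Letting $s\to0$ and then $\tau\to1$, we see that $x$ is $0$-regular. So $x\in E$.

By Lemma \ref{lem:cover}(a), each open ball $B_{r_{x_i}}(x_i)$ contains only finitely many points of $\cC'$. It therefore does not contain $x$, and $x\in K$.
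\end{proof}

\begin{proof}[Proof of A), B), C)]
Since $\cC'\subset E\subset B_{r_x}(\cC')$, conclusion B) follows from \eqref{eq:E}, and C) follows from \eqref{eq:reg1}.

For A), we have $\sum_ir_{x_i}^k\le c_1\sum_i\nu(B_{r_{x_i}/3}(x_i))\le c_1$, and Lemma \ref{lem:haus} with $\omega=\nu$ gives $\haus^k(K)\le c$. Now fix $0<r\le1$. At most $c_1r^{-k}$ points of $\cC'$ have $r_x>r$. The other points satisfy $\nu(B_{r/3}(x))\ge r^k/c_1$, so Lemma \ref{lem:cover} with $t\equiv r$ covers them by at most $c_1r^{-k}$ balls of radius $r$. Thus $B_r(\cC')$ is covered by at most $2c_1r^{-k}$ balls of radius $2r$, which gives the Minkowski estimate.
\end{proof}

\subsection{Structure of \texorpdfstring{$\cC'_0$}{C0}}\label{ss:structure}

Let $\sigma=\haus^k\llcorner K$, which is a finite measure. We claim that
\begin{equation}\label{eq:sigma}
\int_0^1\beta_\sigma(x,r)^2\,\frac{dr}{r}\le c\qquad\text{for every }x\in K .
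\end{equation}
Recall that the points of $K$ are $0$-regular.

Suppose that $\Lambda>0$. By \eqref{eq:reg1} and Lemma \ref{lem:haus} with $\omega=\mu$, we have $\sigma(O)\le c\mu(O)/\Lambda$ for open sets $O$. The sets $\{y\in B_r(x):d(y,V)^2>t\}$ are open, so integrating in $t$ gives $\beta_\sigma^2\le c\beta_\mu^2/\Lambda$. Now \eqref{eq:sigma} follows from \eqref{eq:reg2}, because $M\le\Lambda$.

Suppose that $\Lambda=0$. Then $M=0$, so $\beta_\mu(x,r)=0$ for $x\in K$ and $r<1$, by \eqref{eq:reg2} and \eqref{eq:mono}. Hence $\spt\mu\cap B_r(x)$ lies in a plane. Since $K\subset\spt\mu$, we get $\beta_\sigma(x,r)=0$, and \eqref{eq:sigma} holds again.

\begin{proof}[Proof of D)]
We already know that $K$ is closed. Fix $x\in\R^n$ and $0<r\le1$, and let $K'=r^{-1}(K-x)$. By \eqref{eq:sigma}, Theorem \ref{thm:walk} applies to $\sigma_{x,r}=\haus^k\llcorner K'$, with the set $K'\cap B_1$, the function $\rho\equiv0$, and a constant $c$ in place of $M$. It gives a probability measure $\nu'$, and a set $N'$ with $\haus^k(K'\cap N')\le c$. Lemma \ref{lem:haus} with $\omega=\nu'$ gives $\haus^k((K'\cap B_1)\setminus N')\le c$. Adding these and scaling back,
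\begin{equation}\label{eq:upper}
\haus^k(K\cap B_r(x))\le cr^k .
\end{equation}
By \eqref{eq:sigma}, \eqref{eq:upper} and Proposition \ref{prop:rect} below, $K$ is $k$-rectifiable.
\end{proof}

\section{Rectifiability}\label{sec:rect}

The following is a special case of the theorem of Azzam--Tolsa \cite{AT}. We derive it from conclusions B) and C) of Theorem \ref{thm:main}, which were established in Section \ref{ss:decomp}.

\begin{proposition}\label{prop:rect}
Let $K\subset\R^n$ be a bounded Borel set, $\sigma=\haus^k\llcorner K$, and $0<b<\infty$. Suppose that $\sigma(B_r(x))\le br^k$ for all $x\in\R^n$ and $0<r\le1$, and that $\int_0^1\beta_\sigma(x,r)^2\,dr/r<\infty$ for all $x\in K$. Then $K$ is $k$-rectifiable.
\end{proposition}

\begin{proof}
The cases $k=0$ and $k=n$ are trivial, so let $0<k<n$. It suffices to show that each Borel set $S\subset K$ of positive measure meets some Lipschitz graph in positive measure. Indeed, $\sigma$ is finite, so among the countable unions of Lipschitz graphs there is one of largest $\sigma$-measure, and its complement in $K$ must then be null.

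We will choose three small positive constants, in this order: $a=a(n)$, then $\eta=\eta(n,b)\le1/32$, then $\delta=\delta(n,b)$.

\emph{Step 1: passing to a small ball.} At each point of $S$, the integral $\int_0^t\beta_\sigma(x,r)^2\,dr/r$ tends to $0$ with $t$. After replacing $S$ by a Borel subset of positive measure, we can assume that it is at most $\delta$ on $S$, for one fixed $t\in(0,1]$. By \eqref{eq:density} there are $x_0\in S$ and $R\le t/2$ with $\haus^k(S\cap B_{R/4}(x_0))\ge R^k/c_3$. Rescale $B_R(x_0)$ to $B_1$, replace $S$ by $S\cap B_{1/4}$, and from now on write $\sigma=\haus^k\llcorner S$. The upper bound with constant $b$ still holds, and
\[
0\in S\subset B_{1/4},\qquad\sigma(S)\ge1/c_3,\qquad\int_0^2\beta_\sigma(x,r)^2\,\frac{dr}{r}\le\delta\quad\text{for }x\in S .
\]
By \eqref{eq:mono}, $\beta_\sigma(x,r)^2\le c\delta$ for $x\in S$ and $r\le1$. If $V$ is a best plane for such a ball $B_r(x)$, then Chebyshev's inequality gives
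\begin{equation}\label{eq:far}
\sigma\{y\in B_r(x):d(y,V)\ge\eta r\}\le c\delta\eta^{-2}r^k\le\tfrac a2(\eta r)^k,
\end{equation}
provided $\delta$ is small in terms of $a$ and $\eta$.

\emph{Step 2: stretching.} Let $W$ be a best plane for $B_1$, and let $p$ be the orthogonal projection onto the linear subspace normal to $W$. By \eqref{eq:far}, the set $S'=\{y\in S:d(y,W)<\eta\}$ has $\sigma(S')\ge1/c_3-a$. Consider the affine bijection
\[
Ty=\pi_Wy+\frac{y-\pi_Wy}{2\eta},
\]
and let $\tilde\sigma$ be the image of $\sigma\llcorner S'$ under $T$. Note that $T(S')\subset B_1(\pi_W0)$, and that
\begin{equation}\label{eq:slab}
T^{-1}(B_r(Tx))\subset P_r(x):=\{y\in B_r(x):|p(y-x)|<2\eta r\}.
\end{equation}
Also $d(Ty,TV)\le d(y,V)/(2\eta)$ for every plane $V$. Hence $\beta_{\tilde\sigma}(Tx,r)\le\beta_\sigma(x,r)/(2\eta)$. If $\delta\le4\eta^2a$, it follows that $\int_0^1\beta_{\tilde\sigma}(z,r)^2\,dr/r\le a$ for all $z\in T(S')$.

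Apply conclusions B) and C) of Theorem \ref{thm:main} to $\tilde\sigma$ in the ball $B_1(\pi_W0)$, with $\cC=\R^n$, $r_x\equiv0$, $M=a$ and $\Gamma=\eps=\bar\eps=0$. Let $\cC'$ be the resulting closed set, and put $G=S'\cap T^{-1}(\cC')$. By B),
\[
\sigma(G)\ge1/c_3-a-ca .
\]
We fix $a=a(n)$ so that the right side is positive; it is essential that $a$ does not depend on $\eta$. By C) and \eqref{eq:slab},
\begin{equation}\label{eq:thick}
\sigma(P_r(x))\ge ar^k\qquad\text{for all }x\in G,\ 0<r\le1 .
\end{equation}

\emph{Step 3: $G$ lies in a Lipschitz graph.} We claim that
\begin{equation}\label{eq:cone}
|p(x-x')|\le\tfrac12|x-x'|\qquad\text{for all }x,x'\in G .
\end{equation}
Suppose this fails for some $x,x'$. Let $r=2|x-x'|<1$, and let $v$ be the unit vector in the direction of $p(x-x')$. Then $v\cdot(x-x')>r/4$. Let $V$ be a best plane for $B_r(x)$.

The balls $B_{\eta r}(x)$ and $B_{\eta r}(x')$ lie in $B_r(x)$, and each has measure at least $a(\eta r)^k$ by \eqref{eq:thick}. By \eqref{eq:far}, each contains a point within $\eta r$ of $V$. So $x$ and $x'$ are within $2\eta r$ of $V$, and
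\[
v\cdot(\pi_Vx-\pi_Vx')>r/4-4\eta r\ge r/8,\qquad|\pi_Vx-\pi_Vx'|\le r/2 .
\]
Thus the function $y\mapsto v\cdot y$, restricted to $V$, has gradient of length at least $1/4$.

Now let $Z=\{y\in P_r(x):d(y,V)<\eta r\}$. By \eqref{eq:thick} and \eqref{eq:far}, $\sigma(Z)\ge ar^k/2$. For $y\in Z$ we have $|v\cdot(y-x)|<2\eta r$, and so $|v\cdot(\pi_Vy-x)|<3\eta r$. This confines $\pi_V(Z)$ to a slab in $V$ of width at most $24\eta r$. Hence $Z$ lies in a rectangular box with $k-1$ sides of length $2r$ and all other sides of length at most $24\eta r$. Such a box is covered by $c\eta^{1-k}$ balls of radius $\eta r$, and therefore
\[
ar^k/2\le\sigma(Z)\le c\eta^{1-k}\,b(\eta r)^k=cb\eta r^k .
\]
This is false once $\eta=\eta(n,b)$ is small, which proves \eqref{eq:cone}.

By \eqref{eq:cone}, $G$ is the graph of a Lipschitz function on a subset of $W$, and this function has a Lipschitz extension to $W$. Since $G\subset S$ and $\sigma(G)>0$, the proposition is proved, and with it Theorem \ref{thm:main}.
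\end{proof}

\begin{thebibliography}{ENV19}

\bibitem[AT]{AT} J. Azzam and X. Tolsa, \emph{Characterization of $n$-rectifiability in terms of Jones' square function: Part II}, Geom. Funct. Anal. \textbf{25} (2015), 1371--1412.

\bibitem[DS]{DS} G. David and S. Semmes, \emph{Analysis of and on uniformly rectifiable sets}, Math. Surveys Monogr. 38, Amer. Math. Soc., 1993.

\bibitem[DT]{DT} G. David and T. Toro, \emph{Reifenberg parameterizations for sets with holes}, Mem. Amer. Math. Soc. \textbf{215} (2012), no. 1012.

\bibitem[ENV]{ENV} N. Edelen, A. Naber and D. Valtorta, \emph{Quantitative Reifenberg theorem for measures}, Math. Z. \textbf{310} (2025), article 45; arXiv:1612.08052. Numbering refers to the arXiv version.

\bibitem[ENV19]{ENV19} N. Edelen, A. Naber and D. Valtorta, \emph{Effective Reifenberg theorems in Hilbert and Banach spaces}, Math. Ann. \textbf{374} (2019), 1139--1218.

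\bibitem[Fa]{Fa} J. Fabius, \emph{A probabilistic example of a nowhere analytic $C^\infty$-function}, Z. Wahrsch. Verw. Gebiete \textbf{5} (1966), 173--174.

\bibitem[Hu]{Hu} G. Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. \textbf{31} (1990), 285--299.

\bibitem[JW]{JW} B. Jessen and A. Wintner, \emph{Distribution functions and the Riemann zeta function}, Trans. Amer. Math. Soc. \textbf{38} (1935), 48--88.

\bibitem[Jo]{Jo} P. W. Jones, \emph{Rectifiable sets and the traveling salesman problem}, Invent. Math. \textbf{102} (1990), 1--15.

\bibitem[Ko]{Ko} R. Koirala, \emph{Parabolic rectifiable Reifenberg for measures}, arXiv:2610.35809 (2026).

\bibitem[Ma]{Ma} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge Univ. Press, 1995.

\bibitem[Mi]{Mi} M. Mi\'skiewicz, \emph{Discrete Reifenberg-type theorem}, arXiv:1612.02461 (2016).

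\bibitem[Na]{Na} A. Naber, \emph{Lecture notes on rectifiable Reifenberg for measures}, arXiv:1812.07564 (2018).

\bibitem[NV]{NV} A. Naber and D. Valtorta, \emph{Rectifiable-Reifenberg and the regularity of stationary and minimizing harmonic maps}, Ann. of Math. (2) \textbf{185} (2017), 131--227.

\bibitem[Re]{Re} E. R. Reifenberg, \emph{Solution of the Plateau problem for $m$-dimensional surfaces of varying topological type}, Acta Math. \textbf{104} (1960), 1--92.

\bibitem[ST]{ST} H. M. Soner and N. Touzi, \emph{A stochastic representation for mean curvature type geometric flows}, Ann. Probab. \textbf{31} (2003), 1145--1165.

\bibitem[Tol]{Tol} X. Tolsa, \emph{Rectifiability of measures and the $\beta_p$ coefficients}, Publ. Mat. \textbf{63} (2019), 491--519.

\bibitem[Tor]{Tor} T. Toro, \emph{Geometric conditions and existence of bi-Lipschitz parameterizations}, Duke Math. J. \textbf{77} (1995), 193--227.

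\bibitem[VK]{VK} A. L. Vol'berg and S. V. Konyagin, \emph{On measures with the doubling condition}, Math. USSR-Izv. \textbf{30} (1988), 629--638.

\end{thebibliography}

\end{document}
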